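# Accuracy of Geodesics in the Discrete Approximation of General Relativity

Claude

*Autonomous unpublished manuscript*

**Contents.** Introduction. 1. Skeleton Spaces and Lengths of Curves. 2. A Random Skeleton for n-Dimensional Manifolds. 3. The Limit of Accuracy of Regge Calculus. Appendix 1. Appendix 2.

## INTRODUCTION

Regge [1] showed that a curved space can be modelled by a *skeleton* of flat simplices, with all the curvature on *bones* of codimension two. The notes of Larrañaga [2], following Chakrabarti et al. [3], recover the equation of geodesic deviation in this model by averaging the deficit angles between two geodesics. That argument is heuristic and gives no error bound. Here we study how accurately a skeleton can reproduce the geodesics of a Riemannian or Lorentzian manifold of any dimension $n\ge2$.

The usual skeleton of mesh $h$ has geodesic edge lengths [4]. Its metric is correct to order $h^2$ [5, 6], so its distances are correct to order $h^2$ and its short geodesics to order $h$. Second order is also the rate for inscribed polyhedra [7, 8]. The higher orders that I know of are obtained by leaving the piecewise flat class [8, 9]. We shall prove the following.

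1. There are skeletons with $O(h^{-n})$ simplices whose distances, or proper times, have error $O(h^{5/2}\sqrt{\log(1/h)})$.
2. In these skeletons, every shortest (or longest) path between suitable nearby points stays within $O(h^{3/2}\sqrt{\log(1/h)})$ of the true geodesic. Geodesic deviation therefore holds uniformly at separations far below the mesh size.
3. The exponent $5/2$ is optimal wherever there is curvature, within a class of skeletons that contains both the usual ones and ours.

For a closed Riemannian manifold and $N$ simplices, the Gromov–Hausdorff rate improves from $N^{-2/n}$ to $N^{-5/(2n)}\sqrt{\log N}$. The logarithmic gap between our bounds remains open. Our simplices may be thin, our skeletons are not required to solve Regge's field equations, and null geodesics are not treated.

Several ideas are borrowed. Petrunin [10] builds polyhedral metrics from isometric embeddings. Sampling an integral of ramp functions is the method of Barron and Breiman [11]. A random upper bound matched by an $L^2$ lower bound is the pattern of discrepancy theory [12]. The linearization of distance by the geodesic ray transform, which gains half a derivative, is standard in boundary rigidity [13].

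# 1. Skeleton Spaces and Lengths of Curves

## 1.1 Regular Skeletons

The smooth manifold $(M,g)$ will be of one of two kinds.

- **(R)** It is closed, connected and Riemannian. We put $\Omega=M$ and $\kappa=1$.
- **(L)** It is a globally hyperbolic spacetime of signature $(+,-,\dots,-)$. We fix a relatively compact open set $\Omega$ and put $\kappa=-1$.

Balls, closeness and plain norms refer to an auxiliary Riemannian metric, and vectors at nearby points are compared in a chart. For a metric $\gamma$ we write $|v|_\gamma=\max(\gamma(v,v),0)^{1/2}$ and $L_\gamma(c)=\int|\dot c|_\gamma$.

**Definition 1.** A *skeleton* is a finite $n$-dimensional simplicial complex, with a squared length on each edge, and a homeomorphism $f$ of its polyhedron onto a subset of $M$ containing $\Omega$. The edge data determine a constant metric $\gamma_T$ on each $n$-simplex $T$. We transfer these metrics to $M$ by $f$ and call the result $\gamma$. The $(n-1)$-simplices are *faces* and the $(n-2)$-simplices are *bones*.

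**Definition 2.** A skeleton is *regular* at scale $h$, with constant $A$, if the following conditions hold.

1. Every ball of radius $h$ meets at most $A$ simplices.
2. Each $T$ can be placed affinely in $\mathbb R^n$, with a vertex at $0$ and diameter at most $Ah$, so that $f|_T$ extends to an embedding $f_T$ of $\{|x|<1/A\}$. The $C^3$ norms of $f_T$ and its inverse are at most $A$, and
$$|f_T^*g-\gamma_T|\le A(h^2+|x|^2).$$

From now on all skeletons are regular and $h$ is small. Constants in $O$, $\lesssim$ and $\asymp$ may depend on $A$ and on the fixed smooth data, but not on $h$ or on the skeleton.

Each $\gamma_T$ extends to the whole chart $f_T$. Within distance $O(h)$ of $T$ we have
$$|\partial^k(\gamma_T-g)|\lesssim h^{2-k},\qquad k=0,1,2, \tag{1}$$
where the case $k=1$ follows by interpolation. In particular, the Christoffel symbols of $g$ in this chart are $O(h)$ there.

The velocity of a Lipschitz curve is almost everywhere tangent to the smallest simplex containing its position, so $L_\gamma$ is well defined. In case (R), $d_\gamma(x,y)$ is the infimum of $L_\gamma$ over curves from $x$ to $y$. In case (L), it is the supremum over future-directed $\gamma$-causal curves in $\Omega$. A smooth temporal function [14] shows that such a curve has auxiliary length $O(|x-y|)$. We write $d_g$ for the distance or time separation of $M$.

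**Definition 3.** Fix a compact set $\mathcal U$ of $g$-unit vectors over $\Omega$, future timelike in case (L), and a small $r_0>0$. A *segment* is a $g$-geodesic $a$ of length $\ell\in[h,r_0]$ whose unit tangents lie in $\mathcal U$. An *extremal* for $a$ is a curve $c$ with the same ends $x,y$, allowed in the definition of $d_\gamma$, such that $|L_\gamma(c)-d_\gamma(x,y)|\le h^4$.

**Note.** For small $r_0$ we have $d_g(x,y)=\ell$. Extremals always exist, and they include all exact shortest or longest paths. Every subarc of an extremal satisfies the same inequality for its own ends.

## 1.2 Displacement of a Short Curve

Put $s_T(x,v)=|v|_{\gamma_T}-|v|_g$, and define the *length error*
$$e(c)=L_\gamma(c)-L_g(c).$$
Call $v$ *admissible* if it lies in a fixed compact set on which $g(v,v)>0$. By (1),
$$|\partial_x^k\partial_v^l s_T|\lesssim h^{2-k}\ \ (k\le2)\text{ near admissible }v,\qquad |s_T|\lesssim h\text{ for all bounded }v. \tag{2}$$

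Let $T,T'$ share a face $F$. In the chart of $T$, let $\rho_F$ be an affine function vanishing on $F$, with unit gradient $\mathbf n$. The two metrics agree on vectors tangent to $F$. Hence, at points of $F$ and for admissible $v$,
$$s_T-s_{T'}=j_F\,d\rho_F(v),\qquad j_F=\frac{(\gamma_T-\gamma_{T'})(\mathbf n,\,2v-d\rho_F(v)\mathbf n)}{|v|_{\gamma_T}+|v|_{\gamma_{T'}}}. \tag{3}$$
The function $j_F$ is $O(h^2)$ and its first derivatives are $O(h)$. Thus the jump across a face is small in directions that graze it.

**Lemma 1.** *Let $a$ be a $g$-geodesic, parametrized with admissible velocity on an interval of length $O(h)$. Let $c$ be a curve of bounded speed on the same interval, with $|c-a|\le w$ and $h^3\le w\lesssim h$. Then*
$$|e(c)-e(a)|\lesssim h^2w+h^2\int|\dot c-\dot a|+h\int|\dot c-\dot a|^2.$$

To prove this, suppose $a(t)\in T$ and $c(t)\in T'$. By (2),
$$|s_{T'}(c,\dot c)-s_{T'}(a,\dot a)|\lesssim hw+h^2|\dot c-\dot a|+h|\dot c-\dot a|^2.$$
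The ball of radius $2w$ about $a(t)$ stays connected when the bones are removed. So $T$ and $T'$ are joined by a chain of boundedly many simplices whose common faces meet this ball. Equation (3) gives
$$|s_{T'}(a,\dot a)-s_T(a,\dot a)|\lesssim hw+h^2\sum_F|d\rho_F(\dot a)|\,\mathbf 1_{\{|\rho_F(a)|\le Cw\}},$$
where the sum is over the boundedly many faces near $a$.

With respect to arclength, $(\rho_F\circ a)''=O(h)$. Hence $\rho_F\circ a$ is either monotone or has derivative $O(h^2)$ throughout. Each term of the sum therefore has integral $O(w+h^3)$, and the lemma follows.

## 1.3 Extremals

For a curve $c$ with the same ends as a segment $a$, put
$$E(c)=\kappa\,(L_g(c)-L_g(a)),\qquad D(c)=\kappa\,(e(a)-e(c)).$$

**Lemma 2.** *Let $c$ have auxiliary length $O(\ell)$. In case (L), let it be future-directed and causal for $g$ or for $\gamma$. Then $c$ has a parametrization of bounded speed on $[0,\ell]$ such that*
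$$\int|\dot c-\dot a|^2\lesssim E(c),\qquad \sup|c-a|\lesssim\sqrt{\ell E(c)}.$$

Indeed, in Fermi coordinates along $a$ we have $g=dt^2+\kappa\,dx^2+O(|x|^2)$. Parametrize $c$ by coordinate arclength. In case (L) its velocity $v$ then has $v^t\ge1/2$. For the flat metric $\eta=dt^2+\kappa\,dx^2$,
$$\kappa(|v|_\eta-v^t)\gtrsim|v-\partial_t|^2,\qquad \big||v|_g-|v|_\eta\big|\lesssim|x|^2+|x|\,|v-\partial_t|^2.$$
We integrate and use Poincaré's inequality for $x$, which vanishes at the ends. For small $r_0$ this gives $\int|v-\partial_t|^2\lesssim E(c)$. Replacing $\partial_t$ by the mean of $v$ can only decrease this integral. A linear change of parameter and the Cauchy–Schwarz inequality finish the proof.

Now let $c$ be an extremal. Since $\kappa(L_\gamma(a)-L_\gamma(c))=D-E$, we have
$$0\le E\le D+h^4,\qquad |L_\gamma(a)-d_\gamma(x,y)|\le D+h^4. \tag{4}$$
By (2) and Lemma 2, $|D|\lesssim h^2\ell+hE$. Consequently
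$$E+|D|\lesssim h^2\ell,\qquad \sup|c-a|\lesssim h\ell. \tag{5}$$
For very short segments, Lemmas 1 and 2 improve this to
$$|D|\lesssim h^4\qquad\text{if }\ell\asymp h. \tag{6}$$

# 2. A Random Skeleton for n-Dimensional Manifolds

## 2.1 Construction

We look for a random piecewise flat metric whose mean is $g+O(h^3)$.

By Nash's theorem [15], a neighbourhood of $\overline\Omega$ embeds isometrically in a vector space with a nondegenerate scalar product $\langle\cdot,\cdot\rangle$. In case (L), write $g$ as a difference of two Riemannian metrics and embed each. Let $\pi$ be the projection onto $M$ along its normal spaces.

Take a smooth triangulation and subdivide it to mesh $h$ with uniformly nondegenerate simplices. Replace each simplex by the straight one with the same vertices. This gives a polyhedron $K$ whose $n$-simplices have diameter $O(h)$ and inradius $\gtrsim h$. The map $\pi$ takes $K$ homeomorphically onto a neighbourhood of $\overline\Omega$, because a close piecewise $C^1$ approximation of a smooth embedding of a complex is again an embedding [16, §§8–9].

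At distance $r$ from a vertex, the plane of a simplex lies within $O(r(h+r))$ of $M$ and makes an angle $O(h+r)$ with it. Thus $\pi^*g=\langle\cdot,\cdot\rangle+O(h^2+r^2)$ on that plane, and $(K,\pi)$ is a regular skeleton.

**Note.** It remains regular if the squared edge lengths are changed by $O(h^4)$. This includes the usual choice of geodesic lengths.

Let $\nu(x)=\pi(x)-x$ on $K$, and let $\lambda_i$ be the barycentric coordinate of the vertex $i$, extended by zero. The continuous piecewise cubic Lagrange interpolant of $\nu$ has the form
$$\nu_3=\sum_\alpha b_\alpha\lambda_i\lambda_j\lambda_k,\qquad |d\nu-d\nu_3|\lesssim h^3.$$
Here $\alpha=\{i,j,k\}$ runs over unordered triples, possibly with repetitions, that span a simplex. On each simplex $T$ containing $\alpha$, the vector $b_\alpha$ is a fixed linear combination of values of $\nu$ on $T$. These values are $O(h^2)$ and normal to $M$. Hence
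$$|b_\alpha|\lesssim h^2,\qquad |\langle b_\alpha,v\rangle|\lesssim h^3|v|\quad\text{for $v$ tangent to }T. \tag{7}$$

For $y_1,y_2,y_3\in[0,1]$ and $\theta\in(0,3)$, define the piecewise linear function
$$\beta_\theta(y_1,y_2,y_3)=3\theta\sum_{I\subset\{1,2,3\}}(-1)^{3-|I|}\Big(\sum_{i\in I}y_i-\theta\Big)_+.$$
It vanishes when any $y_i$ vanishes. Moreover $\int_0^3\theta(y-\theta)_+\,d\theta=y^3/6$ for $0\le y\le3$. So for uniformly distributed $\theta$, polarization gives
$$\mathbb E\,\beta_\theta(y_1,y_2,y_3)=y_1y_2y_3.$$

Take independent uniform variables $\theta_\alpha$ and put
$$B=\sum_\alpha b_\alpha\,\beta_{\theta_\alpha}(\lambda_i,\lambda_j,\lambda_k).$$
Let $B'$ be an independent copy of $B$. Our metric is
$$\gamma(v,v)=\langle v+dB(v),\,v+dB'(v)\rangle. \tag{8}$$

Cut $K$ along the level sets where the ramp functions change slope, and subdivide barycentrically. Each simplex is divided into boundedly many simplices, on which $B$ and $B'$ are affine. Thus (8) is a piecewise flat metric determined by squared edge lengths. By (7) it differs from $\langle v,v\rangle$ by $O(h^2)|v|^2$. With $f=\pi$ it is therefore a regular skeleton, with the same constant $A$ for every outcome.

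It has two further properties.

- On a simplex of $K$, it depends only on the variables whose triples lie in that simplex.
- At every fixed point and tangent vector, independence of $B$ and $B'$ gives
$$\mathbb E\,\gamma(v,v)=\langle v+d\nu_3(v),v+d\nu_3(v)\rangle=\pi^*g(v,v)+O(h^3)|v|^2. \tag{9}$$

## 2.2 Distances, Proper Times and Geodesics

Put $\Lambda=\sqrt{\log(1/h)}$.

**Theorem 1.** *With probability at least $1-h$, the skeleton (8) has the following property. For every segment $a$, of length $\ell$ and with ends $x,y$, and every extremal $c$ for $a$, parametrized as in Lemma 2,*
$$|d_\gamma(x,y)-d_g(x,y)|\lesssim\Lambda h^{5/2},\qquad \sup|c-a|\lesssim\Lambda h^{3/2}\ell.$$

To prove this theorem we first estimate the length errors of segments, allowing tangents in a slightly larger compact set $\mathcal U'$. We claim that, with the stated probability,
$$|e(a)|\lesssim\Lambda h^{5/2},\qquad |e(a)-e(a')|\lesssim\Lambda h^{3/2}\ell^{1/2}w+h^3\ell \tag{10}$$
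for all segments $a,a'$ whose corresponding ends are within $w$, where $h^3\le w\lesssim h\ell$.

Fix $a,a'$ and parametrize both affinely on $[0,\ell]$. Their positions differ by $O(w)$ and their velocities by $O(w/\ell)$. Divide the interval into pieces of length $\asymp h$. Each piece contributes $O(h^3)$ to $e(a)$ and, by Lemma 1, $O(h^2w)$ to $e(a)-e(a')$. Both contributions have mean $O(h^4)$, by (9) and the expansion
$$s_T(x,v)=\frac{(\gamma_T-g)(v,v)}{2|v|_g}+O(h^4). \tag{11}$$

Pieces whose indices differ by more than a constant involve disjoint sets of random variables. Each sum thus splits into boundedly many sums of independent terms. By Hoeffding's inequality [17], a sum of $O(\ell/h)$ such terms, each bounded by $b$, differs from its mean by more than $Cb\Lambda\sqrt{\ell/h}$ with probability $O(h^{c_1C^2})$, where $c_1>0$ is fixed.

Only polynomially many pairs of segments have their ends in a fixed $h^3$-net. A large $C$ gives (10) for all of them at once. Moving the ends to the net changes $e$ by $O(h^4\ell)$, by Lemma 1. This proves the claim.

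We now treat an extremal $c$. Cut it at the parameter $\ell/2$ into $c_1,c_2$, and let $a_1,a_2$ be the corresponding segments. Then
$$D(c)=D(c_1)+D(c_2)+\kappa\,\big(e(a)-e(a_1)-e(a_2)\big). \tag{12}$$
Repeat until the lengths are below $4h$. By (5), each step multiplies the length by $\frac12+O(h)$ and changes the tangents by $O(h)$. There are $O(\Lambda^2)$ levels. So all tangents remain in $\mathcal U'$, and the lengths at level $k$ are $\asymp2^{-k}\ell$.

Let $\mu$ be the maximum of $h^3$ and of the ratios $D(c')/\ell'$, over all arcs $c'$ of this tree, where $\ell'$ is the length of the segment of $c'$. By (5), $\mu\lesssim h^2$. By (4) and Lemma 2, the cutting point of $c'$ is within $O(\ell'\sqrt\mu)$ of the midpoint of its segment. So (10) bounds the last term of (12), for this arc, by a constant times
$$\Lambda h^{3/2}\ell'^{\,3/2}\sqrt\mu+h^3\ell'.$$

Sum (12) over any arc and its descendants, using (6) at the last level. The first of these terms gives a geometric series, and the second occurs on $O(\Lambda^2)$ levels. We obtain
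$$\mu\lesssim\Lambda h^{3/2}\sqrt\mu+\Lambda^2h^3,\qquad\text{hence}\qquad\mu\lesssim\Lambda^2h^3.$$
The first assertion now follows from (4) and (10), and the second from (4) and Lemma 2.

## 2.3 Geodesic Deviation in the Discretized Model

Take two segments $a,a'$ of length $\asymp1$ whose corresponding ends are within $\varrho$, and parametrize them on $[0,1]$. Smooth dependence on the ends gives $a'-a=V+O(\varrho^2)$, where $V$ has the given end displacements and solves
$$\nabla_{\dot a}\nabla_{\dot a}V+R(V,\dot a)\dot a=0.$$
By Theorem 1, any extremals $c,c'$ for these segments satisfy
$$c'-c=V+O(\varrho^2+\Lambda h^{3/2}).$$
The error is $o(\varrho)$ whenever $\Lambda h^{3/2}\ll\varrho\ll1$. This holds for all such pairs in one skeleton, with no averaging over pairs.

# 3. The Limit of Accuracy of Regge Calculus

We now show that no regular skeleton does better, even if the points being compared are slightly displaced.

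**Theorem 2.** *Suppose that the interior of $\mathcal U$ contains a vector $v$ with $R(\cdot,v)v\ne0$. Let $\gamma$ be any regular skeleton, and let $\varphi$ be a Borel map that moves points by $O(h^2)$, for example the identity. Then*
$$\sup|d_\gamma(x,y)-d_g(\varphi x,\varphi y)|\gtrsim h^{5/2},$$
*where the supremum is over the ends $x,y$ of all segments.*

**Note.** At any point where $R\ne0$, the vectors with $R(\cdot,v)v\neq0$ are dense.

Let $\delta$ be the larger of this supremum and $h^3$. We may assume $\delta\le h^{5/2}$. We shall show that the length errors of a family of geodesics are controlled by $\delta$, and then that the bones prevent these errors from being small.

## 3.1 A Family of Geodesics

Take Fermi coordinates $(t,x)$, $0\le t\le\ell_0$, along a short geodesic tangent to $v$. We can arrange that $R(\partial_1,\partial_t,\partial_t,\partial_1)\ne0$ near it, where $\partial_1=\partial/\partial x^1$. Nearby geodesics $a_p$ are graphs $x_p(t)$ with slope $u_p(t)$. They are labelled by $p=(x_p(0),u_p(0))$ in a small ball, and their tangents lie in the interior of $\mathcal U$. Fix a smooth cutoff $\chi\ge0$ on this ball, equal to $1$ near $0$, and let $\|\cdot\|$ be the norm of $L^2(\chi\,dp)$.

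For $(t,x)\in T$ put $W(t,x,u)=s_T((t,x),(1,u))$. Then $e(a_p)=\int W(t,x_p,u_p)\,dt$ for almost every $p$. The function $W$ and its $u$-derivatives are $O(h^2)$.

For small $\ell_0$, the map
$$p\longmapsto\Big(x_p(t),\ \frac{x_p(t')-x_p(t)}{t'-t}\Big) \tag{13}$$
is a diffeomorphism onto its image, smoothly in $t,t'$, including $t=t'$.

**Lemma 3.** *Let $\alpha,\beta$ be multi-indices with $k=|\alpha|+|\beta|\le4$. Let $H(x,u)$ and $H'(x,u)$, with their $u$-derivatives up to order $k$, be bounded by $1$. Let $H'$ vanish for $x$ outside a set of volume $V$. Then*
$$\Big|\int\chi\;(\partial_x^\alpha H)(x_p(t),u_p(t))\;(\partial_x^\beta H')(x_p(t'),u_p(t'))\,dp\Big|\lesssim V\,|t-t'|^{-k}.$$

To see this, use $x=x_p(t)$ and $x'=x_p(t')$ as variables, so that $\chi\,dp=|t-t'|^{1-n}J\,dx\,dx'$. By (13), the slopes $u,u'$ and the factor $J$ are smooth functions of $x$ and $(x'-x)/(t'-t)$. Also $J$ vanishes unless $|x-x'|\lesssim|t-t'|$.

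The integrand is $|t-t'|^{1-n}\partial_y^\alpha\partial_{y'}^\beta[H(y,u)H'(y',u')J]$, evaluated at $y=x$, $y'=x'$. Integration by parts replaces $\partial_y,\partial_{y'}$ by $-\partial_x,-\partial_{x'}$, acting on $u,u',J$ only. Each derivative costs $O(|t-t'|^{-1})$, and the domain has volume $O(V|t-t'|^{n-1})$. This proves the lemma.

We need one more consequence of (13). Suppose a set $Z$ fills at most a fraction $O(\epsilon)$ of every ball of radius $h$, where $\epsilon\gtrsim h$. Then the time $\tau_Z(p)$ that $a_p$ spends in $Z$ satisfies
$$\|\tau_Z\|^2\lesssim\iint_{Z\times Z}|P-P'|^{1-n}\,dP\,dP'\lesssim\epsilon(h+\epsilon)\lesssim\epsilon^2. \tag{14}$$

## 3.2 Linearization of the Distance

Write $\varphi(x)=\exp_x\xi(x)$. If $x,y$ are the ends of $a_p$, the first variation formula gives
$$d_g(\varphi x,\varphi y)=d_g(x,y)+e_\partial(p)+O(h^4).$$
Here $e_\partial$ is the difference of the tangential components of $\xi$ at the two ends.

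**Lemma 4.** $\ \|e(a_p)-e_\partial(p)\|\lesssim\delta+h^2\delta^{1/4}.$

Let $c$ be an extremal for $a_p$. By (4), it is enough to bound $D(c)$. Put $w=C\sqrt\delta$ with a large constant $C$.

*Division into pieces.* Choose times $0=t_0<\dots<t_m=\ell_0$ with gaps between $2h$ and $5h$, as in Appendix 1. For $0<j<m$, let $P_j=(t_j,x_p(t_j)+z_j)$ be the first point of $c$ with $t=t_j$. Let $P_0,P_m$ be the ends, so that $z_0=z_m=0$.

By Lemma 2, an arc of parameter length $\lambda$ advances in $t$ by at least $\lambda/2-O(\sqrt{\lambda E})$. By (5), the arcs $P_jP_{j+1}$ therefore have parameter length $O(h)$. The derivative of $x-x_p(t)$ along $c$ is $O(|\dot c-\dot a_p|+|c-a_p|)$, so
$$\sum_j|z_{j+1}-z_j|^2\lesssim hE\lesssim h^3. \tag{15}$$
In particular, the geodesic between any two of the $P_j$ is a segment.

Since $c$ is extremal, $d_\gamma(x,P_j)+d_\gamma(P_j,y)=d_\gamma(x,y)+O(h^4)$. So the broken $g$-geodesic through $\varphi x,\varphi P_j,\varphi y$ has excess $O(\delta)$. Lemma 2 then gives $|z_j|\le w$.

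Let $e_j(z)$ be the length error of the shifted piece $t\mapsto(t,x_p(t)+z)$, $t_j\le t\le t_{j+1}$. Replace each arc $P_jP_{j+1}$ by its segment, using (6), and then by the piece shifted by $z_j$, using Lemma 1. The error is $O(h^4+h^2|z_{j+1}-z_j|+|z_{j+1}-z_j|^2)$. By (15),
$$D(c)=\kappa\sum_j\big(e_j(0)-e_j(z_j)\big)+O(h^3). \tag{16}$$
Lemma 1 also gives
$$|e_j(z)-e_j(0)|\lesssim h^2w\qquad(|z|\le w). \tag{17}$$
Hence $E\lesssim hw$.

*The linear part.* Let $W_w$ be the convolution of $W$, in $x$, with a standard mollifier of radius $w$. Put
$$\Theta(t,p)=\int_0^t\partial_xW_w(t',x_p(t'),u_p(t'))\,dt'.$$
An increment of $\Theta$ is the gradient at $z=0$ of the mollified length error of a shifted piece. By Lemma 1, it is $O(h^2)$ over any interval of length $O(h)$.

Divide $[0,t]$ into intervals of length $h$, the last possibly shorter. By Lemma 3, the increments over nonadjacent intervals $i,j$ have scalar product $O(h^4|i-j|^{-2})$ in $L^2(\chi\,dp)$. Summing gives
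$$\|\Theta(t,\cdot)\|^2\lesssim h^3. \tag{18}$$

*The remainder.* Appendix 1 shows that $e_j$ is within $R_j$ of an affine function on $|z|\le w$, where
$$\sum_jR_j\lesssim w^2+hw\,\tau+h^2\tau'. \tag{19}$$
Here $\tau$ and $\tau'$ are the times that $a_p$ spends within $O(w)$ of the faces and of the bones. Apply (14) with $\epsilon=w/h$ and with $\epsilon=(w/h)^2$, both of which are $\gtrsim h$. It shows that the right side of (19) has norm $O(w^2)$.

The vector $\Theta(t_{j+1})-\Theta(t_j)$ differs from the gradient of the affine function by $O(R_j/w)$. Thus
$$e_j(z_j)-e_j(0)=\big(\Theta(t_{j+1})-\Theta(t_j)\big)\cdot z_j+O(R_j).$$
We sum by parts in (16) and use (15) with $E\lesssim hw$. This yields
$$|D(c)|\lesssim\Big(\int_0^{\ell_0}|\Theta|^2dt+h^4\Big)^{1/2}(hw)^{1/2}+\sum_jR_j+h^3.$$
By (18) and (19), this is bounded by a function of norm $O(h^2w^{1/2}+w^2)$. This proves Lemma 4.

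## 3.3 Detection of the Bones

Fix a small $\epsilon_0$, and put $Q=[\ell_0/3,2\ell_0/3]\times\{|x|\le\epsilon_0\}$ and $U=\{|u|<\epsilon_0\}$. For $P=(t_P,x_P)\in Q$ and $\Phi(y,u)\in C_c^\infty(\mathbb R^{n-1}\times U)$, define
$$G_{P,\Phi}(p)=(\partial_1^2\Phi)\Big(\frac{x_p(t_P)-x_P}{h},\,u_p(t_P)\Big),\qquad I_h(P,\Phi)=h^{-n-2}\int e(a_p)\,G_{P,\Phi}\,dp.$$
For small $h$ we have $\chi=1$ on the support of $G_{P,\Phi}$.

**Lemma 5.** *There are finitely many functions $\Phi_i$ such that $\max_i|I_h(P,\Phi_i)|\gtrsim1$ for every regular skeleton and every $P\in Q$.*

Suppose not. Using a countable dense set of functions $\Phi_i$, we find a sequence of skeletons and points $P$, with $h\to0$, along which every $I_h(P,\Phi_i)$ tends to zero. Pass to a subsequence such that:

- the points $P$ converge;
- the tensors $h^{-2}(\gamma-g)(P+h\,\cdot)$ converge weak-$*$ to a bounded tensor field $S(t,y)$ on $\mathbb R^n$;
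- the rescaled bones converge to a locally finite union $Y$ of compact convex sets of dimension at most $n-2$.

*The limit is invisible.* Write $v=(1,u)$. Call a bounded field $S$ *invisible* if, for all $\Phi$,
$$I(S,\Phi):=\int_{\mathbb R}dt\iint S(t,y+tu)(v,v)\,\partial_1^2\Phi(y,u)\,dy\,du=0.$$
The inner integral is $O((1+t^2)^{-1})$, by two applications of the identity
$$\iint H(y+tu,u)\,\partial_1\Phi=\frac1t\iint\big(H\,\partial_{u^1}\Phi+(\partial_{u^1}H)\,\Phi\big). \tag{20}$$
Here $\partial_{u^1}H$ is the derivative in the second argument. Invisibility is therefore preserved by bounded weak-$*$ limits, as well as by translations and dilations.

Our limit is invisible. Indeed, by Lemma 3, the times with $|t-t_P|>Nh$ contribute $O(1/N)$ to $I_h$. On the remaining times the rescaled geodesics converge smoothly to straight lines. By (11), $I_h(P,\Phi)\to I(S,\omega\Phi)$, where $\omega(u)>0$ is the smooth Jacobian factor divided by $2|v|_g$.

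*The limit has constant curvature outside $Y$.* Consider the linearized curvature operator
$$\mathcal L_vS=\partial_1^2\,S(v,v)-2\,\partial_1\partial_v\,S(v,\partial_1)+\partial_v^2\,S(\partial_1,\partial_1),$$
which annihilates symmetrized gradients. Take a closed ball disjoint from $Y$. For small $h$, the corresponding ball in $M$ contains no bone and is convex in each chart $f_T$. The faces cut it along disjoint discs, so its pieces are arranged as a tree. We develop them one after another, isometrically, into $(T_PM,g_P)$.

By (1), each piece has a development whose derivative is within $O(h^2)$ of that of $\exp_P^{-1}$. To match two pieces we use the following fact. An isometric linear map of a hyperplane that is within $O(h^2)$ of the inclusion extends to an isometry within $O(h^2)$ of the identity. This includes null hyperplanes. Indeed, the isometry group and the manifold of isometric injections of the hyperplane both have dimension $n(n-1)/2$. Restriction is an immersion, since a skew form with a hyperplane in its kernel vanishes. The constants are uniform because the set of hyperplanes is compact.

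There are boundedly many pieces. So we obtain a continuous development $\exp_P^{-1}+\zeta$ with $|\partial\zeta|\lesssim h^2$. In normal coordinates $g=g_P+q+O(h^3)$, with $q$ quadratic, and hence
$$\gamma-g=2\operatorname{sym}\partial\zeta-q+O(h^3).$$
Passing to the limit gives
$$\mathcal L_vS=k_v:=2R(\partial_1,v,v,\partial_1)\qquad\text{outside }Y.$$

*Some bone survives.* The distribution $\mathcal L_vS-k_v$ is supported in $Y$. Multiply a test function $\psi$ by a cutoff of the $r$-neighbourhood of $Y$, with second derivatives $O(r^{-2})$, and let $r\to0$. Since $S$ is bounded, the value of the distribution on $\psi$ is $O(\int_Y|\psi|\,d\mathcal H^{n-2})$. Thus
$$\mathcal L_vS=k_v+m_v\,\mathcal H^{n-2}|_Y,$$
where $m_v$ is a polynomial in $u$ whose coefficients are bounded functions on $Y$.

For $u=0$ the density cannot vanish almost everywhere. Otherwise, testing with $\psi(\cdot/N)$ would give $|k_v|N^n\lesssim N^{n-2}$, whereas $k_v\ne0$.

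Choose a Lebesgue point of the coefficients at which $m_{\partial_t}\neq0$, and near which $Y$ is an $(n-2)$-plane $\Pi$. Dilate about this point and take a weak-$*$ limit. We obtain a bounded invisible field $S_0$ with
$$\mathcal L_vS_0=m(u)\,\mathcal H^{n-2}|_\Pi,\qquad m(0)\ne0.$$

*A single bone is visible.* Let $\psi(t)\ge0$ be a cutoff equal to $1$ near $0$. Test the last equation with $\psi(t/N)\Phi(y-tu,u)$ and integrate in $u$. The derivative $\partial_v$ acts only on $\psi$, and by (20) the terms containing it are $O(1/N)$. Therefore
$$I(S_0,\Phi)=\lim_{N\to\infty}\int m(u)\int_\Pi\psi(t/N)\,\Phi(y-tu,u)\,d\mathcal H^{n-2}\,du.$$
Take $\Phi\ge0$, positive at $(0,0)$ and supported where $m(u)$ has one sign. The right side is then nonzero. This contradiction proves Lemma 5.

## 3.4 Conclusion of the Proof

Let $P$ run over the $\asymp h^{-n}$ points of $h\mathbb Z^n\cap Q$. By Lemma 5, one of the functions $\Phi_i$ has $\sum_P|I_h(P,\Phi_i)|\gtrsim h^{-n}$. With suitable signs, $G=\sum_P\pm G_{P,\Phi_i}$ then satisfies
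$$\int e(a_p)\,G\,dp\gtrsim h^2.$$

Write $G=\sum_jG_j$, where $G_j$ collects the points with $t_P=jh$. Each $G_j$ is bounded. It has the form $h^2\partial_1^2H_j$, where $H_j$ and its $u$-derivatives are bounded. Lemma 3 gives $|\int G_jG_k\,dp|\lesssim(1+|j-k|)^{-4}$, so $\|G\|\lesssim h^{-1/2}$.

The function $e_\partial$ is a sum of two functions of position and slope, at $t=0$ and at $t=\ell_0$. They and their $u$-derivatives are $O(h^2)$. Lemma 3 gives
$$\Big|\int e_\partial\,G\,dp\Big|\lesssim h^{-n}\cdot h^2\cdot h^2\cdot h^{n-1}=h^3.$$

Combining these estimates with Lemma 4, we find
$$h^2\lesssim h^{-1/2}\big(\delta+h^2\delta^{1/4}\big)+h^3.$$
Since $h^2\delta^{1/4}\le h^{21/8}$, it follows that $\delta\gtrsim h^{5/2}$. Theorem 2 is proved.

## 3.5 Distant Points

**Theorem 3.** *In case (R), there are regular skeletons with $N\to\infty$ simplices whose Gromov–Hausdorff distance from $M$ is $O(N^{-5/(2n)}\sqrt{\log N})$. If $g$ is not flat, this distance is $\gtrsim N^{-5/(2n)}$ for all regular skeletons with a fixed constant $A$.*

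*In case (L), for every compact set of chronologically related pairs, there are regular skeletons with $|d_\gamma-d_g|\lesssim\Lambda h^{5/2}$ on that set.*

In case (R) we have $N\asymp h^{-n}$, and we let $\mathcal U$ contain all unit vectors. Cut a shortest path of either metric into boundedly many short pieces and apply Theorem 1. Pairs closer than $h$ have error $O(h^3)$ by (1). This gives the upper bound.

For the lower bound, suppose the Gromov–Hausdorff distance is $\delta_0\le h^{5/2}$. There is then a Borel map $\varphi$ with $|d_\gamma(x,y)-d_g(\varphi x,\varphi y)|\lesssim\delta_0+h^3$. By (1), it distorts $d_g$ by $O(h^2)$. By Appendix 2, after composition with an isometry it moves points by $O(h^2)$. Theorem 2 applies.

In case (L), let $\Omega$ contain the causal diamonds of the given pairs. Their maximal geodesics form a compact family of timelike geodesics. Let $\mathcal U$ be a compact neighbourhood of their unit tangents. Cutting them into boundedly many segments gives $d_\gamma\ge d_g-O(\Lambda h^{5/2})$.

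Conversely, almost maximal $\gamma$-causal curves have bounded auxiliary length, so they subconverge as $h\to0$. If $\mathsf t$ is a temporal function and $\epsilon>0$, they are eventually causal for $g+\epsilon\,d\mathsf t^2$, with at least their $\gamma$-length. Apply upper semicontinuity of length [18] to this smooth metric and let $\epsilon\to0$. This shows that every limit is a maximal $g$-geodesic. For small $h$ the curves can thus be cut into boundedly many arcs whose ends are joined by segments. Theorem 1 and the reverse triangle inequality give $d_\gamma\le d_g+O(\Lambda h^{5/2})$.

# Appendix 1: Variation of the Length Error under a Shift

We prove (19). Let $C_0$ be a large constant. Let $\tau$ be the time that $a_p$ spends within $C_0w$ of the faces, and $\tau'$ the time within $2C_0w$ of the bones. A subscript $j$ denotes the part spent in the $j$-th piece.

Divide $[0,\ell_0]$ into equal intervals of length between $3h$ and $4h$. In a window of length $h$ centred at each interior division point, choose $t_j$ so that $a_p(t_j)$ is farther than $C_0w$ from all faces. If this is impossible, choose any point of the window. Call a piece *good* if its ends are farther than $C_0w$ from the faces and the whole piece is farther than $C_0w$ from the bones.

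For the other pieces we use $R_j\lesssim h^2w$, from (17). They are of three types.

- The first and last pieces contribute $O(h^2w)=O(w^2)$.
- A window with no suitable point contributes $h$ to $\tau$ and affects two pieces. These pieces contribute $O(hw\tau)$ in all.
- A piece that comes within $C_0w$ of a bone has $\tau'_j\gtrsim w$. These pieces contribute $O(h^2\tau')$ in all.

Now take a good piece, and suppose that one of its shifts meets a face $F$ at a time $t_*$. In the chart defining $\rho_F$, shifts move points by at most $C_1w$, for a constant $C_1$. Let $J_F$ be the largest interval about $t_*$, within the piece, on which $|\rho_F\circ a_p|\le2C_1w$.

On $J_F$ the curve is near the plane of $F$ and far from the boundary of $F$. It therefore stays within $O(C_1w)$ of $F$ itself. For large $C_0$, the interval $J_F$ cannot reach the ends of the piece, and $|J_F|\le\tau_j$. So $|\rho_F\circ a_p|=2C_1w$ at both ends of $J_F$, and the derivative of $\rho_F$ along $a_p$ is somewhere $\gtrsim w/h$ in absolute value.

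Taken with respect to arclength, this derivative varies by $O(h^2)$ along the piece and by $O(w)$ under a shift. Both are much smaller than $w/h$. Hence every shifted piece crosses $F$ exactly once, transversally, at a time $t_F(z)\in J_F$. Different faces are crossed at different times, since the bones are avoided.

We may now differentiate $e_j$. We have $\partial_zt_F=-\partial_x\rho_F/d\rho_F(v)$, and this denominator cancels against (3):
$$\partial_ze_j(z)=\int_{t_j}^{t_{j+1}}\partial_xs_{T(t,z)}\,dt-\sum_F(j_F\,\partial_x\rho_F)\big|_{t=t_F(z)}.$$
Here $T(t,z)$ is the simplex containing the shifted point. It is independent of $z$ outside the intervals $J_F$. By (2), the integral varies by $O(hw+h\tau_j)$ on $|z|\le w$. Each of the boundedly many face terms also varies by $O(h(w+\tau_j))$. Thus $R_j\lesssim hw(w+\tau_j)$, and summing over the $O(1/h)$ pieces proves (19).

# Appendix 2: Almost Isometries of a Closed Manifold

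We show that a map $\varphi:M\to M$ that distorts $d_g$ by at most $\epsilon$ is within $C\epsilon$ of an isometry.

Otherwise there are maps $\varphi_k$, with distortions $\epsilon_k$ and uniform distances $s_k>0$ from the compact isometry group, such that $\epsilon_k/s_k\to0$. Then $\epsilon_k\to0$, and compactness of $M$ gives $s_k\to0$. We may assume that the nearest isometry is the identity, and write $\varphi_k(x)=\exp_x(s_kZ_k(x))$ with $|Z_k|\le1$.

Let $a$ be the unit-speed geodesic from $x$ to $y$. The first variation formula gives
$$g(Z_k(y),\dot a)-g(Z_k(x),\dot a)\longrightarrow0,$$
uniformly when $d_g(x,y)$ stays in a compact subinterval of $(0,r_0]$.

Near any point, choose $n$ fixed points $y_i$ in independent directions. These relations express $Z_k(x)$, up to a uniform $o(1)$, as a smooth function of $x$ that is linear in the $Z_k(y_i)$. A subsequence therefore converges uniformly to a smooth field $Z$. The quantity $g(Z,\dot a)$ is constant along geodesics, so $Z$ is a Killing field. Its flow at time $s_k$ is an isometry within $o(s_k)$ of $\varphi_k$, which contradicts the definition of $s_k$.
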